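\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[The energy-supercritical fourth-order NLS]{The defocusing energy-supercritical fourth-order Schr\"odinger equation in dimensions five to eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t=\Delta^2u+|u|^pu$ on $\R^d$ without symmetry assumptions. For $5\le d\le8$ and every energy-supercritical power $p>\frac8{d-4}$, we show that a solution which stays bounded in the critical Sobolev space is global and scatters. There are no supercritical powers in lower dimensions, and higher dimensions were treated by Miao and Zheng. The argument extends to dispersion of any order $\sigma>2$. It rests on a frequency localized Morawetz estimate whose weight solves an optimal transport problem determined by the points where the solution concentrates.
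\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem
\begin{align*}
(NLS_\sigma)\quad\left\lbrace\begin{array}{rl}iu_t&=|\nabla|^\sigma u+|u|^pu,\\
u(0)&=u_0\in\dot H^{s_c}(\R^d),\end{array}\right.\qquad s_c=\frac d2-\frac\sigma p,
\end{align*}
where $\sigma>2$ and $u:I\times\R^d\to\C$. The case of principal interest is the fourth-order equation, $\sigma=4$. The scaling
\[
u(t,x)\mapsto\lambda^{\sigma/p}u(\lambda^\sigma t,\lambda x)
\]
preserves both the equation and the norm of the {\it critical space} $X:=\dot H^{s_c}(\R^d)$. Sufficiently regular and decaying solutions conserve the mass $\|u\|_{L^2}^2$ and the {\it energy}
\[
E(u)=\int_{\R^d}\frac12\big||\nabla|^{\sigma/2}u\big|^2+\frac1{p+2}|u|^{p+2}\,dx.
\]
The problem is {\it energy-supercritical} if $s_c>\sigma/2$. For $\sigma=4$ this means that $d\ge5$ and $p>\frac8{d-4}$. No conservation law then controls the critical norm, and for the second-order equation blow-up does occur in this regime \cite{MRRS}. The {\it critical norm conjecture} asserts that growth of the critical norm is the only obstruction to global existence and scattering.

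Write $U(t)=e^{-it|\nabla|^\sigma}$, $F(u)=|u|^pu$ and $S(I)=L^p_t(I;L^\infty_x)$.

\begin{definition}
A {\it solution} on an interval $I$ is a function $u\in C(I;X)$ which lies in $S(J)$ for each compact $J\subset I$ and satisfies, for all $t,t_0\in I$,
\[
u(t)=U(t-t_0)u(t_0)-i\int_{t_0}^tU(t-\tau)F(u(\tau))\,d\tau.
\]
It {\it scatters} if $I=\R$ and $U(-t)u(t)$ converges in $X$ as $t\to\pm\infty$.
\end{definition}

Our standing assumptions are
\begin{equation}\label{hyp}
\begin{gathered}
\sigma>2,\qquad d\ge\max\{5,\sigma+1\},\qquad p>2,\qquad s_c>\max\{1,\tfrac{\sigma-1}2\},\\
\text{and either $s_c<p$ or $p$ is an even integer.}
\end{gathered}
\end{equation}
The lower bound on $s_c$ holds for all energy-supercritical powers. The last condition expresses the smoothness of $F$ that we use in the local theory.

\begin{theorem}\label{thm_main}
Assume \eqref{hyp}. Let $u$ be a solution to $(NLS_\sigma)$ with maximal interval of existence $I$, and suppose that
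\[
A:=\sup_{t\in I}\|u(t)\|_{\dot H^{s_c}}<\infty.
\]
Then $I=\R$, the solution scatters, and $\|u\|_{L^p_tL^\infty_x(\R\times\R^d)}\le C(A)$.
\end{theorem}

If $\sigma=4$, $5\le d\le8$ and $p>\frac8{d-4}$, then $p>2$ and $2<s_c\le4-\frac4p<p$. Thus \eqref{hyp} imposes no further restriction, and we obtain the following.

\begin{corollary}\label{cor_main}
Let $5\le d\le8$ and $p>\frac8{d-4}$. Every maximal solution to $iu_t=\Delta^2u+|u|^pu$ which is bounded in $\dot H^{s_c}(\R^d)$ is global and scatters.
\end{corollary}

The closest earlier result is due to Miao and Zheng \cite{MZ}. They proved the conjecture for $\sigma=4$ in high dimensions ($d\ge9$ in the arXiv version), for $s_c\ge1$, with the smoothness condition $s_c<p+2$ when $p$ is not an even integer. For the energy-critical fourth-order equation, see Pausader \cite{P1,P2} (radial data in $d\ge5$, general data in $d=8$) and Miao, Xu and Zhao \cite{MXZ} ($d\ge9$). For the second-order equation, conditional results of this type go back to Kenig and Merle \cite{KM2} and, in the supercritical range, to Killip and Visan \cite{KV}. We know of no earlier result on the supercritical conjecture for general data when $\sigma=4$ and $d=5,6,7$, or when $\sigma>4$.

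The difficulty in low dimensions is the following. In \cite{KV,MZ} one first shows that a minimal counterexample has finite mass, and then applies an interaction Morawetz inequality. The decay that the Duhamel formula can give is that of the fundamental solution $|x|^{4-d}$ of $\Delta^2$. A function with this tail has infinite mass if $d\le8$, and lies outside $\dot H^{1/2}$ if $d\le7$. In the latter case even the momentum is unavailable. Conservation of momentum is used, for instance, in the recent work of Inui, Komada and Nishimura \cite{IKN} on non-radial solutions below the ground state. There is also no Galilean symmetry with which to bring the solution to rest. We therefore make no attempt to control the motion of the solution, and instead adapt the Morawetz weight to that motion.

The proof is by contradiction and follows the concentration compactness method of Kenig and Merle \cite{KM1,KM2}.

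\begin{definition}
A solution $u$ on $I$ is {\it almost periodic} if there are a continuous function $N:I\to(0,\infty)$ and a function $x:I\to\R^d$ such that
\[
\big\{N(t)^{-\sigma/p}u\big(t,x(t)+\cdot/N(t)\big):t\in I\big\}
\]
is contained in a compact subset of $X\setminus\{0\}$.
\end{definition}

\begin{theorem}\label{thm_red}
If Theorem \ref{thm_main} is false, then there is an almost periodic solution $u$, with maximal interval $I$, such that
\begin{equation}\label{nowaste}
U(-t)u(t)\rightharpoonup0\quad\text{in $X$ as $t\to\sup I$ and as $t\to\inf I$},
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(I)] $\sup I<\infty$.
\item[(II)] $I=\R$ and $N(t)\ge1$ for all $t$. Moreover, there are $\delta>0$, a locally finite partition of $\R$ into intervals $J_k$, numbers $N_k\ge1$ and points $x_k$, such that $|J_k|=\delta N_k^{-\sigma}$, $N(t)\sim N_k$ on $J_k$, and
\begin{equation}\label{conc}
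\int_{J_k}\int_{B(x_k,1/N_k)}|u|^{p+2}\,dx\,dt\gtrsim_uN_k^{-2s_c}.
\end{equation}
\end{enumerate}
\end{theorem}

In case (I) we show that the mass is finite and tends to zero. In case (II) we fix $s$ slightly larger than $\frac{\sigma-1}2$ and control the $\dot B^s_{2,\infty}$ norm of $u$, on average over long time intervals, by $N(t)^{s-s_c}$. This uses the double Duhamel argument of \cite{CKSTT,KV}, and plays the role of Dodson's long-time Strichartz estimate \cite{Dodson}. As in \cite{Dodson,Visan}, we then distinguish whether the integral of a power of $N(t)$ converges or diverges. If it converges, the mass again vanishes.

If it diverges, we select a large number $K$ of intervals $J_k$ of comparable length, say of length one. We apply the Lin--Strauss identity \cite{LS} to the high frequencies of $u$. Such frequency localization comes from \cite{CKSTT}; for the one-particle Morawetz inequality see Bulut \cite{Bulut} and Murphy \cite{Murphy}. Our weight is a smoothed convex Lipschitz function with a corner of size at least $K^{-1/d}$ at each of the $K$ points $x_k$, wherever these lie. The idea of testing a positive stress tensor against the Hessian of an optimal transport potential is due to Serre \cite{Serre}. Here the stress is positive only to leading order, and the long-time estimate controls the remainder. The outcome is the inequality
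\[
K^{1-1/d}\lesssim_{u,\varepsilon}K^{1-1/\sigma+2\varepsilon},
\]
which is impossible for large $K$ because $d>\sigma$.

Section \ref{sec_prelim} contains the linear and nonlinear estimates. Theorem \ref{thm_red} is proved in Section \ref{sec_red}. The long-time estimate and the Morawetz estimate occupy Sections \ref{sec_long} and \ref{sec_mor}. Cases (I) and (II) are excluded in Sections \ref{sec_fin} and \ref{sec_inf}.

\section{Preliminaries}\label{sec_prelim}

Implicit constants may depend on $d,p,\sigma$, and from Section \ref{sec_long} on also on the solution and on the parameter $\varepsilon$ fixed there. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\langle f,g\rangle=\int f\bar g$. The letters $\lambda,\mu,\nu,\Lambda$ denote dyadic numbers. The Littlewood--Paley operator $P_{\le\lambda}$ has a smooth radial symbol, with values in $[0,1]$, equal to one on $|\xi|\le\lambda$ and supported in $|\xi|\le2\lambda$. We put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$, $P_{>\lambda}=1-P_{\le\lambda}$, $f_\lambda=P_\lambda f$, and so on. Set
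\[
q_c=\frac{pd}\sigma,\qquad m=\frac{2d}{d-\sigma},\qquad m'=\frac{2d}{d+\sigma}.
\]
Then $X\subset L^{q_c}$. Also $q_c>p+1$, because $s_c>\frac{\sigma-1}2\ge\sigma-\frac d2$.

\subsection{Linear estimates}
By stationary phase, the kernel of $U(t)P_\lambda$ is $O(\lambda^d(1+\lambda^\sigma|t|)^{-d/2})$; see \cite{GPW}. Hence, for $1\le r\le2$ and $\vartheta=d(\frac1r-\frac12)$,
\begin{equation}\label{disp}
\|U(t)f_\lambda\|_{r'}\lesssim\lambda^{2\vartheta}(1+\lambda^\sigma|t|)^{-\vartheta}\|f_\lambda\|_r.
\end{equation}
If $\vartheta>1$, then expanding the square and using Young's inequality in time gives
\begin{equation}\label{dualstr}
\Big\|\int U(-t)G_\lambda(t)\,dt\Big\|_2\lesssim\lambda^{\vartheta-\sigma/2}\|G_\lambda\|_{L^2_tL^r_x}.
\end{equation}
The dual of the case $r=1$ is $\|U(t)f_\lambda\|_{L^2_tL^\infty_x}\lesssim\lambda^{(d-\sigma)/2}\|f_\lambda\|_2$. It implies
\begin{equation}\label{refined}
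\|U(t)f\|_{S(\R)}^p\lesssim\|f\|_X^2\Big(\sup_{\lambda,t}\lambda^{-\sigma/p}\|U(t)f_\lambda\|_\infty\Big)^{p-2}\lesssim\|f\|_X^p.
\end{equation}
Indeed, call the supremum $\eta$ and let $H(t)^2=\sum_\lambda\lambda^{\sigma-2\sigma/p}\|U(t)f_\lambda\|_\infty^2$. Then $\|H\|_{L^2}\lesssim\|f\|_X$ and, since $p>2$,
\[
\|U(t)f\|_\infty\le\sum_\lambda\lambda^{\sigma/p}\min\{\eta,\lambda^{-\sigma/2}H(t)\}\lesssim\eta^{1-2/p}H(t)^{2/p}.
\]
We also use the local smoothing estimate \cite{CS}: for each ball $B$ and $\lambda\ge1$,
\[
\|U(t)f_\lambda\|_{L^2(\R\times B)}\lesssim_B\lambda^{-(\sigma-1)/2}\|f_\lambda\|_2.
\]

Let $Y(J)$ be the space of functions $v$ for which $U(-t)v(t)$ is absolutely continuous in $X$ and
\[
\|v\|_{Y(J)}=\|v\|_{L^\infty(J;X)}+\|\partial_t(U(-t)v(t))\|_{L^1(J;X)}<\infty.
\]
By Minkowski's inequality, the estimates for free solutions carry over to $Y$. Thus $\|v\|_S\lesssim\|v\|_Y$ and, for some $c>0$, all $\chi\in C_c^\infty(\R^d)$ and all $\Lambda\ge1$,
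\begin{equation}\label{high}
\|v_{>\Lambda}\|_{L^2_tL^\infty_x}+\|\chi v_{>\Lambda}\|_{L^2_tX}\lesssim_\chi\Lambda^{-c}\|v\|_Y.
\end{equation}
For the second term, apply local smoothing to the derivatives of $v_\lambda$ of integer order, interpolate, and sum over $\lambda>\Lambda$.

\subsection{Nonlinear estimates}
The following is a frequency localized form of the classical composition estimates \cite[Chapter 5]{RS}. We include a proof, since we need the endpoint $r=1$.

\begin{lemma}\label{lem_comp}
Let $G:\C\to\C$ be positively homogeneous of degree $\alpha>1$ and smooth away from $0$. Let $\beta>0$, with $\beta<\alpha$ unless $G$ is a polynomial in $z,\bar z$. Let $a,q,r\in[1,\infty]$ satisfy $\frac1r=\frac1a+\frac{\alpha-1}q$. Then for $f\in X\cap L^q$,
\[
\|P_\lambda G(f)\|_r\lesssim\|f\|_q^{\alpha-1}B,\qquad B:=\sum_\mu\min\{1,\mu/\lambda\}^\beta\|f_\mu\|_a.
\]
\end{lemma}

\begin{proof}
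Put $v=f_{\le\lambda}$. By H\"older's inequality, $\|G(f)-G(v)\|_r\lesssim\|f\|_q^{\alpha-1}B$, so it remains to treat $P_\lambda G(v)$. Let $\frac1{q_\theta}=\frac{1-\theta}q+\frac\theta a$. If $0<\theta\le1$ and $\ell>\theta\beta$, then
\begin{equation}\label{interp}
\lambda^{-\ell}\|\nabla^\ell v\|_{q_\theta}\lesssim\sum_{\mu\le\lambda}(\mu/\lambda)^\ell\|f\|_q^{1-\theta}\|f_\mu\|_a^\theta\lesssim\|f\|_q^{1-\theta}B^\theta.
\end{equation}

If $G$ is not a polynomial, choose a non-integer $\gamma$ with $\max\{1,\beta\}<\gamma<\alpha$, and let $k=\lfloor\gamma\rfloor$. With $h=h(x,y)=v(x-y)-v(x)$ we have
\[
G(v(x-y))=\sum_{j=0}^k\frac1{j!}D^jG(v(x))[h,\dots,h]+O\big((|v(x)|+|h|)^{\alpha-\gamma}|h|^\gamma\big),
\]
as one sees by treating $|h|\le|v(x)|/2$ and $|h|>|v(x)|/2$ separately. By \eqref{interp} with $\ell=1$ and $\theta=1/\gamma$, the remainder has $L^r_x$ norm $\lesssim(\lambda|y|)^\gamma\|f\|_q^{\alpha-1}B$. If $G$ is a polynomial, take an integer $k\ge\max\{\alpha,\beta\}$; there is then no remainder, and only $j\le\alpha$ occurs.

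Now expand the $j$th term in $y$ to order $k$. It equals a polynomial in $y$ plus terms bounded by a multiple of
\[
|y|^{k+1}|v(x)|^{\alpha-j}\int_0^1\prod_{i=1}^j|(\nabla_y^{\ell_i}h)(x,\tau y)|\,d\tau,\qquad\ell_1+\dots+\ell_j=k+1.
\]
Place the undifferentiated factors in $L^q$, and use \eqref{interp} with $\theta=\ell_i/(k+1)$ for the others. This bounds the $L^r_x$ norm by $C(\lambda|y|)^{k+1}\|f\|_q^{\alpha-1}B$. The kernel of $P_\lambda$ annihilates polynomials and decays rapidly at scale $1/\lambda$, so integration in $y$ finishes the proof.
\end{proof}

We apply the lemma to $F$, $F_z$ and $F_{\bar z}$. By \eqref{hyp}, we can always take $\beta>s_c$. With $a=2$ and $q=\infty$, Schur's test gives $\|G(f)\|_X\lesssim\|f\|_\infty^{\alpha-1}\|f\|_X$ for these three functions. Together with the standard product rule $\|fg\|_X\lesssim\|f\|_\infty\|g\|_X+\|f\|_X\|g\|_\infty$, this yields
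\begin{equation}\label{diff}
\begin{split}
\|F(f)-F(g)\|_X&\lesssim(\|f\|_\infty+\|g\|_\infty)^p\|f-g\|_X\\
&\quad+(\|f\|_\infty+\|g\|_\infty)^{p-1}(\|f\|_X+\|g\|_X)\|f-g\|_\infty.
\end{split}
\end{equation}

\subsection{Local theory}
Integrating in time, we get $\|F(u)\|_{L^1_tX}\lesssim\|u\|_S^p\|u\|_{L^\infty_tX}$ and
\begin{equation}\label{diffY}
\|F(u)-F(v)\|_{L^1_tX}\lesssim(\|u\|_S+\|v\|_S)^{p-1}(\|u\|_Y+\|v\|_Y)\|u-v\|_Y.
\end{equation}
The contraction principle, Gronwall's inequality and subdivision of the time interval now give the following facts in the usual way.
\begin{enumerate}
\item[(L1)] For $f\in X$ and $t_0\in[-\infty,\infty]$ there is a unique maximal solution with finite $S$ norm near $t_0$ and $U(-t)u(t)\to f$ as $t\to t_0$. If $\|f\|_X\le A$, $t_0\in\overline J$ and $\|U(t)f\|_{S(J)}\le\eta\le\eta_0(A)$, then $u$ exists on $J$ and $\|u\|_{S(J)}\le2\eta$.
\item[(L2)] For $t,t'\in J$ we have $\|u(t)\|_X\le\|u(t')\|_X\exp(C\|u\|_{S(J)}^p)$. If the $S$ norm of a maximal solution is finite near an endpoint of its interval, then that endpoint is infinite and $U(-t)u(t)$ converges there.
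\item[(L3)] Suppose $\|v\|_{Y(J)}\le B$ and $iv_t=|\nabla|^\sigma v+F(v)+e$. If $t_0\in J$ and $\|u(t_0)-v(t_0)\|_X+\|e\|_{L^1(J;X)}\le\eta\le\eta_1(B)$, then the solution $u$ exists on $J$ and $\|u-v\|_{Y(J)}\lesssim_B\eta$.
\end{enumerate}
By (L1) and (L2), there is $\eta_2>0$ such that every solution satisfies, for all $t,t'$,
\begin{equation}\label{lower}
\|u(t)\|_X\ge\min\{\eta_2,\tfrac12\|u(t')\|_X\}.
\end{equation}

\section{Reduction to almost periodic solutions}\label{sec_red}

This section proves Theorem \ref{thm_red}. The scheme is that of \cite{KM1,KM2,KV}, and \eqref{nowaste} is the reduced Duhamel formula of \cite{TVZ}. We give the details because we have no reference covering \eqref{hyp}. It will be enough to split off one profile.

\begin{lemma}\label{lem_dec}
Let $v\in Y(J)$. Let $w_n$ be solutions on $J_n=[a_n,b_n]\subset J$, bounded in $Y(J_n)$, with $U(-a_n)w_n(a_n)\rightharpoonup0$ in $X$. Then
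\[
\sup_{t\in J_n}|\langle w_n(t),v(t)\rangle_X|+\|F(v+w_n)-F(v)-F(w_n)\|_{L^1(J_n;X)}\to0.
\]
\end{lemma}

\begin{proof}
We may pass to subsequences freely. Let $\mathcal D$ be the set of $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$, and put
\[
\rho_n(t)=(1+|t|)^{-\sigma/2}(1+\|w_n(t)\|_\infty)^{p-1}\mathbf 1_{J_n}(t).
\]
By H\"older's inequality and $\sigma>2$, the functions $\rho_n$ are uniformly integrable, with uniformly small tails at $t=\pm\infty$. Note also that
\begin{equation}\label{2qc}
\|w_n\|_{2q_c}^p\le\|w_n\|_{q_c}^{p/2}\|w_n\|_\infty^{p/2}\lesssim(1+\|w_n\|_\infty)^{p-1}.
\end{equation}

{\it Step 1.} Let $f_n(t)=U(-t)w_n(t)$, extended by constants outside $J_n$. We claim that $f_n(t)\rightharpoonup0$ uniformly in $t$. Let $\psi\in\mathcal D$. Lemma \ref{lem_comp} with $(r,a,q)=(m',2,2q_c)$, together with \eqref{2qc} and \eqref{disp}, gives
\[
|\partial_t\langle f_n,\psi\rangle|\lesssim_\psi(1+\|w_n\|_\infty)^{p-1}\|U(t)\psi\|_m\lesssim_\psi\rho_n(t)\quad\text{on }J_n.
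\]
By the Arzel\`a--Ascoli theorem we may assume that $f_n(t)\rightharpoonup f(t)$ uniformly on $[-\infty,\infty]$, and that $a_n\to a$, $b_n\to b$. The function $f$ is weakly continuous, vanishes for $t\le a$, and is constant for $t\ge b$.

For $a<t<b$ we have $w_n(t)\rightharpoonup w(t):=U(t)f(t)$, and $w\in S((a,b))$ by Fatou's lemma. Since $q_c>p+1$, Rellich's theorem gives $F(w_n(t))\rightharpoonup F(w(t))$ in $L^{q_c/(p+1)}$. Hence $f(t)=-i\int_a^tU(-\tau)F(w)\,d\tau$. Therefore $\|w(t)\|_X\lesssim\int_a^t\|w\|_\infty^p\|w\|_X\,d\tau$, and $f=0$ by Gronwall's inequality.

{\it Step 2.} Finite sums $\sum_kc_k(t)U(t)\psi_k$, with $\psi_k\in\mathcal D$ and $c_k'\in L^1$, are dense in $Y(J)$. By \eqref{diffY} we may assume that $v$ has this form. The assertion about the inner product then follows from Step 1.

Let $e(v,w)=F(v+w)-F(v)-F(w)$. Since $v(t)$ has frequencies in a fixed ball, splitting a function $G$ into low and high frequencies gives
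\[
\|vG\|_X+\|\bar vG\|_X\lesssim\|v\|_m\|G\|_{2d/\sigma}+\|v\|_\infty\|G\|_X.
\]
Apply this to $F_z$ and $F_{\bar z}$, evaluated at $w_n+\tau v$ and at $\tau v$, and integrate over $0\le\tau\le1$. By \eqref{disp} and \eqref{2qc} we obtain $\|e(v,w_n)\|_X\lesssim\rho_n$ on $J_n$. It thus suffices to prove that $\mathbf 1_{J_n}\|e(v,w_n)\|_X\to0$ in measure on bounded time intervals.

On such an interval, $v$ can be approximated uniformly in $X\cap L^\infty$ by $\chi v$ with $\chi\in C_c^\infty$. By \eqref{diff} we may replace $v$ by $\chi v$. Take $\tilde\chi\in C_c^\infty$ equal to one on the support of $\chi$. Then $e(\chi v,w_n)=e(\chi v,\tilde\chi w_n)$ pointwise. Finally, $\mathbf 1_{J_n}\tilde\chi w_n\to0$ in $L^2_t(X\cap L^\infty)$: the high frequencies of $w_n$ are uniformly small by \eqref{high}, and for the low frequencies we use Step 1 and dominated convergence. One more application of \eqref{diff} completes the proof.
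\end{proof}

Let $L(A)$ be the supremum of $\|u\|_{S(J)}$ over all solutions on compact intervals $J$ with $\sup_J\|u\|_X\le A$. It is nondecreasing, and finite for small $A$. In view of (L2), Theorem \ref{thm_main} says that it is always finite. For the rest of this section we assume instead that
\[
A_c:=\sup\{A:L(A)<\infty\}<\infty.
\]

\begin{proposition}\label{prop_PS}
Let $u_n$ be solutions on compact intervals $I_n\ni0$ such that $\limsup_n\sup_{I_n}\|u_n\|_X\le A_c$. Suppose that the $S$ norms of $u_n$ on $I_n\cap[0,\infty)$ and on $I_n\cap(-\infty,0]$ both tend to infinity. Then, up to scaling and spatial translation, a subsequence of $u_n(0)$ converges in $X$.
\end{proposition}

\begin{proof}
By (L1), $\|U(t)u_n(0)\|_{S(\R)}$ is bounded below. By \eqref{refined}, after scaling and translating in space, there are times $t_n$ with $|(P_1U(t_n)u_n(0))(0)|\gtrsim1$. So $U(t_n)u_n(0)\rightharpoonup\phi\ne0$ along a subsequence, and we may assume that $t_n\equiv0$ or $t_n\to\pm\infty$. Translate $u_n$ and $I_n$ in time so that the initial time becomes $a_n=-t_n$. Then
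\[
r_n:=U(-a_n)u_n(a_n)-\phi\rightharpoonup0.
\]
Let $v$ be the maximal solution with $U(-a_n)v(a_n)\to\phi$ given by (L1). Let $w_n$ be the maximal solution with $w_n(a_n)=U(a_n)r_n$.

Suppose that $\|r_n\|_X$ is bounded below along a subsequence. By \eqref{lower} there is $0<c<A_c$ with $\|v(t)\|_X,\|w_n(t)\|_X\ge c$ at all times. Put $A'=(A_c^2-c^2/2)^{1/2}$. Let $J_n=[a_n,b_n]\subset I_n$ be the largest interval of this form on which $v$ and $w_n$ both exist with $S$ norm at most $L(A')+1$. For large $n$, the intervals $J_n$ lie in a fixed interval $J$ with $v\in Y(J)$. This follows from monotone convergence and (L2), because $v$ has finite $S$ norm near $\lim a_n$.

Lemma \ref{lem_dec} and (L3) give $\|u_n-v-w_n\|_{Y(J_n)}\to0$ and
\[
\sup_{t\in J_n}\big(\|v(t)\|_X^2+\|w_n(t)\|_X^2\big)\le A_c^2+o(1).
\]
For large $n$, both $v$ and $w_n$ are therefore bounded by $A'$ in $X$ on $J_n$, so their $S(J_n)$ norms are at most $L(A')$. By maximality, $b_n=\sup I_n$. But then $u_n$ is bounded in $S([a_n,\sup I_n])$, contrary to the hypothesis.

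Hence $r_n\to0$ strongly. If $a_n\to+\infty$, the free evolution of $u_n(a_n)$ tends to zero in $S([a_n,\infty))$, and (L1) again contradicts the hypothesis. The case $a_n\to-\infty$ is symmetric. So $a_n=0$ and $u_n(0)\to\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_red}]
Let $\mathcal C$ be the set of $f\in X$ whose maximal solution is bounded by $A_c$ in $X$ and has infinite $S$ norm in both time directions. It is invariant under the flow, scaling, translation and complex conjugation, and $0\notin\mathcal C$.

Every limit in Proposition \ref{prop_PS} belongs to $\mathcal C$. Indeed, by (L3) the limiting solution cannot have finite $S$ norm in either direction. Also by (L3), each compact part of its lifespan lies in $I_n$ for large $n$, and there it is the limit of $u_n$. Since $L(A_c+\frac1n)=\infty$, it follows that $\mathcal C$ is nonempty. It is also closed, and sequentially compact modulo scaling and translation.

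For $f\in X\setminus\{0\}$, define $N(f)>0$ by
\[
\int|\xi|^{2s_c}|\hat f(\xi)|^2\Big(\frac{|\xi|}{|\xi|+N(f)}-\frac12\Big)d\xi=0.
\]
This functional is continuous and translation invariant, and scales like a frequency. Let $\mathcal K$ be the set of $f\in\mathcal C$ such that $N(f)=1$ and $y\mapsto\int_{B(y,1)}|f|^{q_c}$ is maximal at $y=0$. These two normalizations keep the scaling and translation parameters in a compact set, so $\mathcal K$ is compact. Each element of $\mathcal C$ is a rescaled translate of an element of $\mathcal K$. Thus any solution $u$ with data in $\mathcal C$ is almost periodic, with $N(t)=N(u(t))$.

By compactness there is $\delta>0$ such that all solutions with data in $\mathcal K$ exist on $[-\delta,\delta]$ and satisfy $\frac12\le N(t)\le2$ there. The integrals of $|u|^{p+2}$ over $[0,\delta]\times B(0,1)$ and $[-\delta,0]\times B(0,1)$ are positive and lower semicontinuous functions of the data in $\mathcal K$. They are therefore bounded below.

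To prove \eqref{nowaste}, let $t_n$ tend to an endpoint of $I$. The function $U(-t_n)u(t_n)$ is obtained from an element of $\mathcal K$ by scaling by $N(t_n)$, translating by $x(t_n)$, and applying $U(-t_n)$. It tends weakly to zero if $|\log N(t_n)|+|t_n|+|x(t_n)|\to\infty$, as one sees by approximation with functions in $\mathcal D$, using frequency separation, \eqref{disp}, or spatial decay. This sum has no bounded subsequence, since $t_n\pm\delta N(t_n)^{-\sigma}\in I$.

If some solution with data in $\mathcal C$ is not global, we obtain (I), after replacing $u(t)$ by $\bar u(-t)$ if necessary. Suppose that all of them are global, and fix one. We claim that for each $n$ there is $t_n$ such that
\[
N(t)\ge\tfrac12N(t_n)\quad\text{whenever}\quad|t-t_n|\le nN(t_n)^{-\sigma}.
\]
Otherwise there are times $\tau_k$ with $N(\tau_{k+1})<\frac12N(\tau_k)$ and $|\tau_{k+1}-\tau_k|\le nN(\tau_k)^{-\sigma}$. Summing, we get $|\tau_k-\tau_0|\le nN(\tau_k)^{-\sigma}$. Since the flow is continuous on $[-n,n]\times\mathcal K$, this gives $N(\tau_0)\le C_nN(\tau_k)\to0$, which is absurd.

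Normalize $u(t_n)$ to lie in $\mathcal K$ and pass to a limit. After a further rescaling we obtain a global solution with data in $\mathcal C$ and $N(t)\ge1$. Starting from $t=0$, take successive steps of length $\delta N(t)^{-\sigma}$ in both directions. They cannot accumulate, because $N$ is continuous on $\R$. This defines the intervals $J_k$, and \eqref{conc} follows by scaling from the lower bound above.
\end{proof}

\section{A long-time estimate for the low frequencies}\label{sec_long}

We fix the following exponents for the rest of the paper:
\[
\vartheta=\min\{\sigma,\tfrac d2\},\qquad\frac1r=\frac12+\frac\vartheta d,\qquad s_0=\sigma-\vartheta,\qquad\frac1a=\frac12-\frac{s_0}d.
\]
Then $1\le r<m'$, $2\le a<\infty$ and $\frac1r=\frac1a+\frac p{q_c}$. The assumptions $\sigma>2$ and $d\ge5$ give $\vartheta>2$. The assumption $d\ge\sigma+1$ gives $s_0\le\frac{\sigma-1}2$. Choose $\varepsilon>0$ so small that
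\begin{equation}\label{eps}
s:=\frac{\sigma-1}2+\varepsilon<\min\Big\{s_c,\frac\sigma2\Big\}\qquad\text{and}\qquad2\varepsilon<\frac1\sigma-\frac1d,
\end{equation}
and put $\kappa=s_c-s>0$.

Let $\omega$ be any positive function on the dyadic numbers with $2^s\le\omega(2\lambda)/\omega(\lambda)\le2^{s_c}$. Lemma \ref{lem_comp} and Bernstein's inequality $\|f_\mu\|_a\lesssim\mu^{s_0}\|f_\mu\|_2$ give, uniformly in $\omega$,
\begin{equation}\label{star}
\lambda^{-s_0}\omega(\lambda)\|P_\lambda F(f)\|_r\lesssim\|f\|_X^p\sup_\mu\omega(\mu)\|f_\mu\|_2.
\end{equation}
The sum over $\mu>\lambda$ converges because $s>s_0$, and the sum over $\mu\le\lambda$ because $\beta>s_c$. For a solution $u$ bounded in $X$, define
\[
g(t)=\sup_\lambda\lambda^s\|u_\lambda(t)\|_2\in[0,\infty].
\]
Taking $\omega(\lambda)=\lambda^s$ in \eqref{star}, we find
\begin{equation}\label{Fg}
\|P_\lambda F(u(t))\|_r\lesssim\lambda^{s_0-s}g(t).
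\end{equation}
For $T>0$ and a function $h$ of time, we set
\[
[h]_T=\sup_{T'\ge T}\Big(\frac1{T'}\int_{-T'}^{T'}|h|^2\,dt\Big)^{1/2}.
\]

\begin{theorem}\label{thm_long}
Let $u$ be as in case (II) of Theorem \ref{thm_red}. Then, uniformly in $T>0$,
\[
[g]_T\lesssim[N^{-\kappa}]_T.
\]
\end{theorem}

\begin{proof}
For $\nu>0$ put $\omega(\lambda)=\lambda^s\min\{1,\lambda/\nu\}^\kappa$ and $g_\nu(t)=\sup_\lambda\omega(\lambda)\|u_\lambda(t)\|_2$. Then $g_\nu\lesssim\nu^{-\kappa}$, and $g_\nu$ increases to $g$ as $\nu\to0$. No constant below depends on $\nu$.

We first show that for each $\eta>0$,
\begin{equation}\label{force}
\lambda^{-s_0}\omega(\lambda)\|P_\lambda F(u(t))\|_r\le C\eta^pg_\nu(t)+C_\eta N(t)^{-\kappa}.
\end{equation}
If $\lambda>N(t)$, then \eqref{star} with the weight $\lambda^{s_c}$ bounds the left side by $C\lambda^{-\kappa}\le CN(t)^{-\kappa}$. Suppose $\lambda\le N(t)$. By almost periodicity there is $\Lambda\sim_\eta N(t)$ such that $f=u_{\le\Lambda}(t)$ has $\|f\|_X\le\eta$. By \eqref{star}, the contribution of $F(f)$ is at most $C\eta^pg_\nu(t)$. For the rest we use
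\[
\|F(u)-F(f)\|_r\lesssim\|u\|_{q_c}^p\|u_{>\Lambda}\|_a\lesssim_\eta N(t)^{s_0-s_c}
\]
and $\lambda^{-s_0}\omega(\lambda)\le N(t)^{s-s_0}$. This proves \eqref{force}.

By \eqref{nowaste}, we can write $u_\lambda(t)$ both as a Duhamel integral over $[t,\infty)$ and as one over $(-\infty,t]$, each converging weakly in $L^2$. Take the inner product of the two expressions and apply \eqref{disp}:
\[
\|u_\lambda(t)\|_2^2\lesssim\int_t^\infty\!\!\int_{-\infty}^t\frac{\lambda^{2\vartheta}\|P_\lambda F(u(t'))\|_r\|P_\lambda F(u(t''))\|_r}{(1+\lambda^\sigma(t'-t''))^\vartheta}\,dt''\,dt'.
\]
The denominator is at least $(1+\lambda^\sigma|t'-t|)^{\vartheta/2}(1+\lambda^\sigma|t''-t|)^{\vartheta/2}$, and $\vartheta/2>1$. Hence, with $\mathcal M$ the Hardy--Littlewood maximal operator in time,
\[
\|u_\lambda(t)\|_2\lesssim\lambda^{\vartheta-\sigma}\mathcal M\big(\|P_\lambda F(u)\|_r\big)(t).
\]
Since $\vartheta-\sigma=-s_0$, this and \eqref{force} give
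\begin{equation}\label{maxineq}
g_\nu\le C\eta^p\mathcal Mg_\nu+C_\eta\mathcal M(N^{-\kappa}).
\end{equation}

We have $[\mathcal Mh]_T\lesssim[h]_T$ uniformly in $T$. To see this, fix $T'\ge T$. The part of $h$ in $[-2T',2T']$ is handled by the $L^2$ maximal theorem, and the maximal function of the remaining part is $O([h]_T)$ pointwise on $[-T',T']$. Since $g_\nu$ is bounded, $[g_\nu]_T$ is finite. For small $\eta$ we can therefore absorb the first term in \eqref{maxineq}. Letting $\nu\to0$ gives the result.
\end{proof}

\section{Frequency localized Morawetz estimate}\label{sec_mor}

The estimate of this section has many centers. Its constant does not depend on where they are.

\begin{theorem}\label{thm_mor}
Let $u$ be a solution which is bounded in $X$, and let $t_-<t_+$ lie in its interval of existence. Let $x_1,\dots,x_K\in\R^d$, let $R>0$ be dyadic, and put $\Omega=\bigcup_jB(x_j,R)$. Then
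\[
\int_{t_-}^{t_+}\!\!\int_\Omega|u|^{p+2}\,dx\,dt\lesssim K^{1/d}R^{2s}\Big(g(t_-)^2+g(t_+)^2+R^{-\sigma}\int_{t_-}^{t_+}g(t)^2\,dt\Big).
\]
\end{theorem}

We begin with the weight. The first step of its construction is the classical solution of the semi-discrete transport problem; see \cite{AHA}.

\begin{lemma}\label{lem_weight}
There is a smooth convex function $\Phi$ on $\R^d$, whose Fourier transform is supported in $|\zeta|\le1/R$, such that
\[
|\nabla^k\Phi|\lesssim_kR^{1-k}\ \text{ on $\R^d$ for $k\ge1$},\qquad\Delta\Phi\gtrsim K^{-1/d}R^{-1}\ \text{ on }\Omega.
\]
\end{lemma}

\begin{proof}
We may assume that the points $x_j$ are distinct. Let $B$ be the closed unit ball. For $c\in\R^K$ put $\psi_c(y)=\max_j(x_j\cdot y-c_j)$, and let $V_j\subset B$ be the set where the index $j$ attains the maximum. The function
\[
c\mapsto\frac1{|B|}\int_B\psi_c\,dy+\frac1K\sum_jc_j
\]
is unchanged when the same constant is added to all $c_j$, and it is coercive on $\{\min_jc_j=0\}$. It therefore has a minimizer, which we fix. The sets $V_j$ overlap in null sets, so the derivative in $c_j$ is $\frac1K-\frac{|V_j|}{|B|}$. Thus $|V_j|=|B|/K$. In particular, $V_j$ contains points $y_j,y_j'$ with $|y_j-y_j'|\ge K^{-1/d}$.

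The function $\Psi(x)=\max_{y\in B}(x\cdot y-\psi_c(y))$ is convex and $1$-Lipschitz. It satisfies $\Psi(x_j)=c_j$, and $\Psi(x_j+z)\ge c_j+y\cdot z$ for every $y\in V_j$. Hence
\[
\Psi(x_j+z)+\Psi(x_j-z)-2\Psi(x_j)\ge|(y_j-y_j')\cdot z|.
\]
Let $b(\varrho)$ be the mean of $\Psi$ over the sphere $|x-x_j|=\varrho$. It is convex in $\varrho$, so $b'(R+)\ge(b(R)-b(0))/R\gtrsim K^{-1/d}$. By the divergence theorem, the nonnegative measure $\Delta\Psi$ gives mass $\gtrsim R^{d-1}K^{-1/d}$ to $\overline{B(x_j,R)}$.

Fix a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $B(0,2)$ and $\hat\varphi$ supported in the unit ball. Then $\Phi=\Psi*R^{-d}\varphi(\cdot/R)$ has the required properties.
\end{proof}

Put $\nu=2^{10}/R$, and introduce the antisymmetric operator
\[
\Gamma=\nabla\Phi\cdot\nabla+\tfrac12\Delta\Phi.
\]
It shifts frequencies by at most $1/R$. The next lemma says that at frequencies above $\nu$ convexity alone makes the commutator with $|\nabla|^\sigma$ positive, up to an error which is two orders lower.

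\begin{lemma}\label{lem_comm}
If $h\in L^2$ and $\hat h$ has compact support in $\{|\xi|\ge\nu\}$, then
\[
2\re\langle\Gamma h,|\nabla|^\sigma h\rangle\ge-CR^{-3}\|h\|_{\dot H^{\sigma/2-1}}^2.
\]
\end{lemma}

\begin{proof}
By density we may take $\hat h$ smooth. With $w=|\nabla|^{\sigma/2-1}h$, we compare
\[
Q_1=2\re\langle\Gamma h,|\nabla|^\sigma h\rangle=\langle[|\nabla|^\sigma,\Gamma]h,h\rangle,\qquad Q_2=\sigma\sum_{j,k}\int\partial_j\partial_k\Phi\,\partial_jw\,\overline{\partial_kw}\,dx.
\]
By convexity, $Q_2\ge0$. Up to a common normalizing constant,
\[
Q_i=\iint\hat\Phi(\xi-\eta)\,n_i(\xi,\eta)\,\hat h(\eta)\overline{\hat h(\xi)}\,d\xi\,d\eta
\]
in the sense of distributions. Here, with $\zeta=\xi-\eta$,
\[
n_1=-\tfrac12(|\xi|^\sigma-|\eta|^\sigma)(|\xi|^2-|\eta|^2),\qquad n_2=-\sigma(\zeta\cdot\xi)(\zeta\cdot\eta)(|\xi||\eta|)^{\sigma/2-1}.
\]
Regard $n_1$ and $n_2$ as functions of $\theta=(\xi+\eta)/2$ and $\zeta$. For $|\zeta|<|\theta|$ both are smooth, homogeneous of degree $\sigma+2$, and even in $\zeta$. Their Taylor expansions in $\zeta$ begin with the same term, $-\sigma|\theta|^{\sigma-2}(\theta\cdot\zeta)^2$. Therefore
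\[
n_1-n_2=\sum_{|\alpha|=4}\zeta^\alpha b_\alpha(\xi,\eta),
\]
with $b_\alpha$ smooth and homogeneous of degree $\sigma-2$ in this region.

Decompose both copies of $h$ dyadically. Since $|\zeta|\le1/R$, only pairs $h_\lambda,h_\mu$ with $\lambda\sim\mu$ contribute. For such a pair we may localize $b_\alpha$ smoothly to $|\xi|,|\eta|\sim\lambda$ and $|\zeta|\le\lambda/100$. It then equals $\lambda^{\sigma-2}$ times a fixed $C_c^\infty$ function of $(\xi/\lambda,\eta/\lambda)$. Write this function as a Fourier integral. The contribution of the pair to $Q_1-Q_2$ becomes a superposition, with bounded total weight, of terms
\[
\lambda^{\sigma-2}\int\partial^\alpha\Phi(x)\,h_\lambda(x+y)\overline{h_\mu(x+z)}\,dx,\qquad|\alpha|=4.
\]
Each is $O(R^{-3}\lambda^{\sigma-2}\|h_\lambda\|_2\|h_\mu\|_2)$, and summation over $\lambda\sim\mu$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mor}]
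We may assume that the right side is finite. Let $h=u_{>\nu}$, abbreviate $F=F(u)$, and define
\[
M(t)=\im\langle\Gamma h(t),h(t)\rangle.
\]
Only comparable frequencies interact in $M$. Since $s>\frac12$ and $s>\frac\sigma2-1$,
\begin{equation}\label{Mbound}
|M(t)|\lesssim\sum_{\lambda>\nu}\lambda\|u_\lambda\|_2^2\lesssim R^{2s-1}g(t)^2,\qquad R^{-3}\|h\|_{\dot H^{\sigma/2-1}}^2\lesssim R^{2s-\sigma-1}g(t)^2.
\end{equation}
We have $ih_t=|\nabla|^\sigma h+P_{>\nu}F$, so formally $M'=2\re\langle\Gamma h,|\nabla|^\sigma h+P_{>\nu}F\rangle$. With Lemma \ref{lem_comm} and \eqref{Mbound}, this gives
\begin{equation}\label{mor1}
2\int_{t_-}^{t_+}\re\langle\Gamma h,P_{>\nu}F\rangle\,dt\le M(t_+)-M(t_-)+CR^{2s-\sigma-1}\int_{t_-}^{t_+}g^2\,dt.
\end{equation}
To justify \eqref{mor1}, perform the computation for $P_{\le\Lambda}h$ and let $\Lambda\to\infty$. The limit can be taken because $h\in C_tH^1_x$, as $s_c>1$, and $P_{>\nu}F\in L^1_tL^2_x$, as $F\in L^1_tX$.

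It remains to bound the integrand from below. For almost every $t$ we have $g(t)<\infty$ and $u(t)\in L^\infty$; fix such a time. Bernstein's inequality and \eqref{Fg} give
\[
\|u_\lambda\|_m\lesssim\lambda^{\sigma/2-s}g,\qquad\|P_\lambda F\|_{m'}\lesssim\lambda^{\vartheta-\sigma/2}\lambda^{s_0-s}g=\lambda^{\sigma/2-s}g.
\]
Since $s<\sigma/2$, it follows that
\begin{equation}\label{low}
\sum_{\lambda\le8\nu}\big(\|u_\lambda\|_m+\|P_\lambda F\|_{m'}\big)\lesssim R^{s-\sigma/2}g.
\end{equation}
Also $h\in H^1\cap L^\infty$, and $P_{>\nu}F\in L^r\cap L^\infty$ by \eqref{Fg}. Thus $u\in L^m$, $\nabla u\in L^2+L^m$ and $F\in L^{m'}\cap L^2$. In particular $|u|^{p+2}\in W^{1,1}$, and each term in the identity
\[
\langle\Gamma h,P_{>\nu}F\rangle=\langle\Gamma u,F\rangle-\langle\Gamma u_{\le\nu},P_{\le4\nu}F\rangle-\langle\Gamma P_{\le4\nu}h,P_{\le\nu}F\rangle
\]
converges absolutely. We used the support of $\hat\Phi$ to insert the projections $P_{\le4\nu}$. On functions with frequencies $O(1/R)$, the operator $\Gamma$ has norm $O(1/R)$ in $L^m$. By \eqref{low}, the last two terms are therefore $O(R^{2s-\sigma-1}g^2)$. For the first, integration by parts and Lemma \ref{lem_weight} give
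\[
\re\langle\Gamma u,F\rangle=\Big(\frac12-\frac1{p+2}\Big)\int\Delta\Phi\,|u|^{p+2}\,dx\gtrsim K^{-1/d}R^{-1}\int_\Omega|u|^{p+2}\,dx.
\]
Insert these bounds into \eqref{mor1}, use \eqref{Mbound} for $M(t_\pm)$, and multiply by $K^{1/d}R$.
\end{proof}

\section{Finite time blow-up solution}\label{sec_fin}

Here and in the next section we use conservation of mass in the following form. If a solution belongs to $L^\infty_tL^2_x$ on a compact interval, then $F(u)\in L^1_tL^2_x$ there. The Duhamel formula then gives $\frac d{dt}\|u\|_2^2=2\im\langle F(u),u\rangle=0$.

\begin{theorem}\label{thm_fin}
Case (I) of Theorem \ref{thm_red} does not occur.
\end{theorem}

\begin{proof}
Suppose that $T_+=\sup I<\infty$, and work on a fixed interval $[t_0,T_+)\subset I$. Call an exponent $\rho$ {\it admissible} if $\sup_{t,\lambda}\lambda^\rho\|u_\lambda(t)\|_2<\infty$. The exponent $s_c$ is admissible.

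Let $\rho\in[s,s_c]$ be admissible. By \eqref{nowaste}, Bernstein's inequality, and \eqref{star} with $\omega(\lambda)=\lambda^\rho$,
\begin{equation}\label{fin}
\|u_\lambda(t)\|_2\lesssim\lambda^\vartheta\int_t^{T_+}\|P_\lambda F(u)\|_r\,d\tau\lesssim(T_+-t)\lambda^{\sigma-\rho}.
\end{equation}
Hence every exponent in $[\rho-\sigma,\rho]$ is admissible. After finitely many steps we find that $s$ is admissible. Using \eqref{fin} with $\rho=s$, we conclude that
\[
\|u(t)\|_2\lesssim\sum_\lambda\min\{(T_+-t)\lambda^{\sigma-s},\lambda^{-s_c}\}.
\]
The right side is bounded, and tends to zero as $t\to T_+$. By conservation of mass $u=0$, which is a contradiction.
\end{proof}

\section{Infinite time blow-up solution}\label{sec_inf}

Together with Theorems \ref{thm_red} and \ref{thm_fin}, the next result completes the proof of Theorem \ref{thm_main}.

\begin{theorem}
Case (II) of Theorem \ref{thm_red} does not occur.
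\end{theorem}

\begin{proof}
Let $u$ be as in case (II), and put
\[
Z(T)=\int_{-T}^TN(t)^{-2\kappa}\,dt.
\]

{\it Case 1: $Z$ is bounded.} Then $T[N^{-\kappa}]_T^2\lesssim1$, so $g\in L^2(\R)$ by Theorem \ref{thm_long}. From \eqref{nowaste}, \eqref{dualstr} and \eqref{Fg},
\[
\|u_\lambda(t)\|_2\lesssim\lambda^{\vartheta-\sigma/2}\|P_\lambda F(u)\|_{L^2([t,\infty);L^r)}\lesssim\lambda^{\sigma/2-s}\|g\|_{L^2([t,\infty))}.
\]
We also have $\|u_\lambda(t)\|_2\lesssim\lambda^{-s_c}$. Since $s<\sigma/2$, summation in $\lambda$ shows that $\|u(t)\|_2$ is bounded and tends to zero as $t\to\infty$. By conservation of mass $u=0$, a contradiction.

{\it Case 2: $Z(T)\to\infty$.} Given $T_0\ge\delta$, the quantity $[N^{-\kappa}]_{T_0}$ is finite, because $N\ge1$. We may therefore choose $T\ge T_0$ with
\[
Z(T)/T\ge\tfrac12[N^{-\kappa}]_{T_0}^2\ge\tfrac12[N^{-\kappa}]_T^2.
\]
Write $Z=Z(T)$. No constant below depends on $T_0$. Theorem \ref{thm_long} gives $\int_{-3T}^{3T}g^2\,dt\lesssim Z$. Hence there are $t_-\in[-3T,-2T]$ and $t_+\in[2T,3T]$ with $g(t_\pm)^2\lesssim Z/T$.

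We next select a frequency scale. The intervals $J_k$ that meet $[-T,T]$ are contained in $[-2T,2T]$. For dyadic $\Lambda\ge1$, let $K_\Lambda$ be the number of them with $\Lambda\le N_k<2\Lambda$. Then $Z\lesssim\sum_\Lambda K_\Lambda\Lambda^{-\sigma-2\kappa}$. Since $\sum_{\Lambda\ge1}\Lambda^{-\varepsilon}<\infty$, there is $\Lambda$ such that $K=K_\Lambda$ satisfies
\[
Z\lesssim K\Lambda^{\varepsilon-\sigma-2\kappa}.
\]
In particular $K\gtrsim Z\Lambda$. So $\Lambda\lesssim K$, and $K\to\infty$ as $T_0\to\infty$. Adding up the lengths of the $K$ selected intervals, we also see that $K\Lambda^{-\sigma}\lesssim T$. Consequently
\[
\int_{t_-}^{t_+}g^2\,dt\lesssim K^{1+\varepsilon}\Lambda^{-\sigma-2\kappa},\qquad g(t_\pm)^2\lesssim K^\varepsilon\Lambda^{-2\kappa}.
\]

Apply Theorem \ref{thm_mor} to the points $x_k$ of the selected intervals, with the dyadic radius $R$ determined by $K^{1/\sigma}\le R\Lambda<2K^{1/\sigma}$. Then $\Omega$ contains each of the balls $B(x_k,1/N_k)$. The intervals $J_k$ do not overlap, so \eqref{conc} yields
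\[
K\Lambda^{-2s_c}\lesssim K^{1/d}R^{2s}K^\varepsilon\Lambda^{-2\kappa}\big(1+K(R\Lambda)^{-\sigma}\big)\lesssim K^{\frac1d+\frac{2s}\sigma+\varepsilon}\Lambda^{-2s_c}.
\]
By \eqref{eps},
\[
\frac1d+\frac{2s}\sigma+\varepsilon\le1-\frac1\sigma+\frac1d+2\varepsilon<1.
\]
Thus $K$ is bounded independently of $T_0$. This contradicts $K\to\infty$.
\end{proof}

\end{document}
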